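\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\N{{\mathbb N}}
\def\P{{\mathbb P}}
\def\eps{\epsilon}
\def\cA{{\mathcal A}}
\def\cP{{\mathcal P}}
\def\cH{{\mathcal H}}
\def\cN{{\mathcal N}}
\def\cT{{\mathcal T}}
\def\cW{{\mathcal W}}
\def\Einf{{\mathcal E}_\infty}
\def\HS{{\mathcal L}_2}
\def\one{{\mathbf 1}}
\def\tu{\tilde u_0}
\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{prpstn}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmrk}[thrm]{Remark}

\title[A short proof of uniform large deviations for NLS]{A short proof of
uniform large deviations for the nonlinear Schr\"odinger equation with
multiplicative noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gautier's uniform large deviation principle for the nonlinear Schr\"odinger
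equation with small multiplicative noise, in a space of paths that may blow
up, is given a short proof. The solution is compared directly with a skeleton
by a Gronwall argument in $L^{1/\eps}(\Omega)$, where $\eps$ is the noise
intensity. The resulting estimate gives both large deviation bounds and the
compactness of the level sets. No change of measure, discretization of the
solution or variational representation is needed. One assumption on the noise
is removed and the topology is strengthened.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

This article concerns the small noise behavior of the nonlinear Schr\"odinger
(NLS) equation with a random potential,
\begin{equation}\label{nls}
i\,du-(\Delta u+\lambda|u|^{2\sigma}u)\,dt=\sqrt\eps\,u\circ dW,
\qquad \lambda=\pm1,\quad x\in\R^d,
\end{equation}
a model for wave packets in a fluctuating nonlinear medium. The Wiener process
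$W$ is real and correlated in space, and $\circ$ is the Stratonovich product.
The equation is locally well posed in $H^1(\R^d)$, see \cite{dBD}, and in the
focusing case its solutions may blow up. Gautier \cite{G} proved that their
laws satisfy a large deviation principle (LDP) in a space of exploding paths,
uniformly for initial data in compact sets. Our purpose is to give a simpler
proof of that theorem.

Two types of proof have been used for this kind of equation. The first is
that of Azencott \cite{Az} and Priouret \cite{Pr}, and it is followed in
\cite{G}. One shows that when the noise is close to a control, the solution is
close to the controlled solution, called the skeleton, outside an event of
very small probability. In \cite{G} this takes a Girsanov transformation,
exponential tail estimates in $W^{1,p}$, and a time discretization of the
solution. A second discretization gives the continuity of the skeleton. The
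other type of proof is the weak convergence method of Budhiraja and Dupuis
\cite{BD}. It has been applied to NLS equations with global solutions in
dimension one \cite{FQ}, with jump noise \cite{ZLZ}, and with damping in $L^2$
\cite{RMM}. It rests on a variational representation, and it requires solving
and estimating an equation with random controls and proving a compactness
property of the skeleton. We know of no proof of the theorem of \cite{G} in its
full generality other than the original one.

We keep Azencott's scheme and prove its main estimate differently. The skeleton
$w$ is subtracted from the original, uncontrolled, solution $u$. The noise and
the control then contribute two terms. The first is a stochastic integral of
$\sqrt\eps(u-w)$. Since stochastic integration has norm $O(\sqrt q)$ in
$L^q(\Omega)$, this term is Lipschitz in $L^{1/\eps}(\Omega)$ uniformly in
$\eps$. The second is the integral of the \emph{deterministic} function $w$
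against the difference between the noise and the control. Up to a small error
it involves finitely many Brownian motions, and it is small when these stay
close to the control. Gronwall's argument bounds $u-w$ by $C\delta$ in
$L^{1/\eps}(\Omega)$, with $\delta$ as small as we like, and Markov's
inequality concludes. The continuity of the skeleton follows from the same
estimate.

Moments of order $1/\eps$ are a known way of proving exponential equivalence,
see \cite[Lemma 5.6.18]{DZ} and the work of Xu and Zhang \cite{XZ}. High
moments are used in \cite{FW} to bound the probability of early blow-up for
NLS. What we add is their use to compare the solution with a skeleton,
together with the finite rank approximation that suits the Strichartz norms.

Section \ref{s2} fixes the setting and states the theorem. Section \ref{s3}
contains three tools, and Section \ref{s4} the proof. Section \ref{s5} gives a
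consequence for the blow-up time. The appendix checks that the solutions
belong to the path space; it involves no large deviations.

\section{Notations and preliminaries}\label{s2}

\subsection{Notations}
As in \cite{G}, we assume that $\sigma\ge\frac12$, and that
$\sigma<\frac2{d-2}$ if $d\ge3$. We write $\cN(u)=|u|^{2\sigma}u$. Function
spaces are over $\R^d$, and $H^1$ is regarded as a real Hilbert space. The
norm of $v$ in $W^{1,p}$ is the $L^p$ norm of $(|v|^2+|\nabla v|^2)^{1/2}$.
We set $H=L^2(\R^d;\R)$ and $\cH=L^2(0,\infty;H)$, and $\HS$ is the space of
Hilbert--Schmidt operators from $H$ to $H^1$.

Let $\cP=[2,\infty)$ if $d\le2$ and $\cP=[2,\frac{2d}{d-2})$ if $d\ge3$. For
$p\in\cP$ define $r(p)\in(2,\infty]$ by $\frac2{r(p)}=d(\frac12-\frac1p)$. For
a compact interval $J$, the space
$X^{(J,p)}=C(J;H^1)\cap L^{r(p)}(J;W^{1,p})$ carries the maximum of the two
norms, and $X^{(T,p)}=X^{([0,T],p)}$. By H\"older's inequality this norm is
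nondecreasing in $p$. We put
\[
p_0=2\sigma+2\in\cP,\qquad r_0=r(p_0),\qquad \nu=1-2/r_0>0 .
\]
A prime on an exponent denotes its conjugate. Constants $C$ may change from
line to line, and may always depend on $d$, $\sigma$, $p$ and the operator
$\Phi$ below.

\subsection{Properties of the group}
Let $U(t)=e^{-it\Delta}$ and $\Lambda f(t)=\int_0^tU(t-s)f(s)\,ds$. We use
the Strichartz estimates \cite[Theorem 2.3.3 and Remark 2.3.8]{Caz}: for
$p\in\cP$, with constants independent of $T$,
\begin{equation}\label{str}
\begin{aligned}
\|U(\cdot)\psi\|_{X^{(T,p)}}&\le C\|\psi\|_{H^1},\\
\|\Lambda f\|_{X^{(T,p)}}&\le C\min\big(\|f\|_{L^1(0,T;H^1)},\,
\|f\|_{L^{r_0'}(0,T;W^{1,p_0'})}\big).
\end{aligned}
\end{equation}
They also hold with $L^2$, $L^p$, $L^{p_0'}$ in place of $H^1$, $W^{1,p}$,
$W^{1,p_0'}$.

\subsection{Properties of the noise}
Let $(e_j)_{j\in\N}$ be an orthonormal basis of $H$ and
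$\beta=(\beta_j)_{j\in\N}$ a sequence of independent Brownian motions, with
its completed filtration. The noise is $W=\Phi W_c$, where
$W_c=\sum_j\beta_je_j$. Our only assumption on $\Phi$ is that of \cite{dBD}:
it is Hilbert--Schmidt from $H$ to $H^1(\R^d;\R)$ and $\gamma$-radonifying
from $H$ to $W^{1,\alpha}$ for some $\alpha>2d$. The latter means that the
series $Z=\sum_j\gamma_j\Phi e_j$, with independent standard Gaussian
$\gamma_j$, converges in mean square in $W^{1,\alpha}$.

Let $F_\Phi=\sum_j(\Phi e_j)^2$, and let $v\Phi$ denote the operator
$e\mapsto v\,\Phi e$. The Sobolev embeddings give
$\|vZ\|_{H^1}\le C\|v\|_{H^1}\|Z\|_{W^{1,\alpha}}$. Since
$\|v\Phi\|_{\HS}^2=\E\|vZ\|_{H^1}^2$ and $F_\Phi v=\E(Z^2v)$, we get
\begin{equation}\label{noise}
\|v\Phi\|_{\HS}+\|F_\Phi v\|_{H^1}\le C\|v\|_{H^1}.
\end{equation}
For a progressively measurable $\HS$-valued process $\xi$ we write
\[
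\Gamma\xi(t)=U(t)\int_0^tU(-s)\xi(s)\,dW_c(s).
\]

\subsection{The solution in the space of exploding paths}
Fix a nonempty set $\cA\subset\cP$. The choice made in \cite{G} is
$\cA=[2,\infty)$ for $d\le2$ and $\cA=[2,\frac{2(3d-1)}{3(d-1)})$ for
$d\ge3$. An element of $\Einf$ is a path $w$ with a blow-up time
$\cT(w)\in(0,\infty]$, such that $w\in X^{(T,p)}$ for all $T<\cT(w)$ and
$p\in\cA$. If $\cT(w)$ is finite, then $\|w(t)\|_{H^1}\to\infty$ as
$t\uparrow\cT(w)$, and $w$ stays at a cemetery point from then on. A
neighborhood basis at $w$ is formed by the sets
\[
V_{T,p,\rho}(w)=\{z\in\Einf:\ \cT(z)>T,\ \|z-w\|_{X^{(T,p)}}\le\rho\},
\quad T<\cT(w),\ p\in\cA,\ \rho>0 .
\]
These sets are closed. Indeed, if $z\notin V_{T,p,\rho}(w)$, then
$\|z-w\|_{X^{(T',p)}}>\rho$ for some $T'\le T$ with $T'<\cT(z)$ (use the
blow-up of $z$ if $\cT(z)\le T$), and this inequality persists near $z$. Two
distinct paths differ before either blows up, so $\Einf$ is Hausdorff.

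The mild It\^o form of \eqref{nls} and the equation of the skeleton with
control $h\in\cH$ are
\begin{align}
u&=U(\cdot)u_0-i\lambda\Lambda\cN(u)-\tfrac\eps2\Lambda(F_\Phi u)
-i\sqrt\eps\,\Gamma(u\Phi),\label{mild}\\
w&=U(\cdot)u_0-i\lambda\Lambda\cN(w)-i\Lambda(w\,\Phi h).\label{skel}
\end{align}
By \cite[Theorem 4.1]{dBD}, for each $u_0\in H^1$ equation \eqref{mild} has a
maximal solution $u^{\eps,u_0}$. It is adapted and continuous in $H^1$ on
$[0,\tau^*)$, where $\tau^*>0$ is a stopping time, and its $H^1$ norm is
unbounded on $[0,\tau^*)$ when $\tau^*$ is finite. The following complement,
which the statement of the theorem presupposes, is proved in the appendix.

\begin{prpstn}\label{pwp}
For every choice of $\cA$, in particular for $\cA=\cP$, the solution
$u^{\eps,u_0}$ is a random variable in $\Einf$, and \eqref{skel} has a unique
maximal solution $S(u_0,h)$, which belongs to $\Einf$.
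\end{prpstn}

\subsection{The uniform large deviation principle}
With $\inf\emptyset=+\infty$, set
\[
I^{u_0}(w)=\inf\big\{\tfrac12\|h\|_{\cH}^2:\ h\in\cH,\ S(u_0,h)=w\big\}.
\]

\begin{thrm}\label{main}
For each $u_0\in H^1$, $I^{u_0}$ is a good rate function on $\Einf$. For every
compact set $K\subset H^1$ and every Borel set $A\subset\Einf$,
\begin{align*}
\liminf_{\eps\to0}\eps\log\inf_{u_0\in K}\P(u^{\eps,u_0}\in A)
&\ge-\sup_{u_0\in K}\ \inf_{w\in{\rm Int}(A)}I^{u_0}(w),\\
\limsup_{\eps\to0}\eps\log\sup_{u_0\in K}\P(u^{\eps,u_0}\in A)
&\le-\inf_{u_0\in K,\ w\in\overline A}I^{u_0}(w).
\end{align*}
\end{thrm}

\begin{rmrk}
This contains \cite[Theorem 2.2]{G}, where $\cA$ is the set given above and
$\Phi$ is further assumed to be Hilbert--Schmidt into $H^s$ for some
$s>1+d/4$. The skeleton depends on $h$ only through $f=\int_0^\cdot\Phi h\,ds$.
Minimizing first over the $h$ that give the same $f$ yields the other
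expression of $I^{u_0}$ in \cite{G}, in terms of the rate function of $W$.
\end{rmrk}

\section{The main tools}\label{s3}

\subsection{Large deviations for the Brownian motions}
Let $\cW=C([0,\infty);\R)^\N$, with the product of the topologies of locally
uniform convergence. To $h\in\cH$ associate $\bar h\in\cW$, where
$\bar h_j(t)=\int_0^t(h(s),e_j)_H\,ds$. The map $h\mapsto\bar h$ is injective.
The next statement is Schilder's theorem \cite[Theorem 5.2.3]{DZ}, passed to
the projective limit by \cite[Theorem 4.6.1]{DZ}. It is the only large
deviation result that we use.

\begin{prpstn}\label{schilder}
The laws of $\sqrt\eps\beta$ satisfy an LDP in $\cW$ with the good rate
function $I^\beta$ equal to $\frac12\|h\|_\cH^2$ at $\bar h$, $h\in\cH$, and to
$+\infty$ elsewhere.
\end{prpstn}

We give $B_a=\{h\in\cH:\frac12\|h\|_\cH^2\le a\}$ the topology induced by
$h\mapsto\bar h$. It is then compact.

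\subsection{The nonlinearity}
The following estimate is classical, see \cite{Ka}.

\begin{lmm}\label{lnl}
If $u$ and $w$ have norm at most $m$ in $X^{(J,p_0)}$, then
\[
\|\cN(u)-\cN(w)\|_{L^{r_0'}(J;W^{1,p_0'})}\le
Cm^{2\sigma}|J|^\nu\|u-w\|_{X^{(J,p_0)}}.
\]
\end{lmm}

\begin{proof}
Let $v=u-w$ and $n=|u|+|w|$. Since $2\sigma\ge1$, we have pointwise
\[
|\cN(u)-\cN(w)|+|\nabla(\cN(u)-\cN(w))|\le
Cn^{2\sigma}(|v|+|\nabla v|)+Cn^{2\sigma-1}|v||\nabla w|.
\]
As $1/p_0'=(2\sigma+1)/p_0$ and $H^1\subset L^{p_0}$, the $L^{p_0'}$ norm of
the right side is at most
$Cm^{2\sigma}\|v\|_{W^{1,p_0}}+Cm^{2\sigma-1}\|v\|_{H^1}\|w\|_{W^{1,p_0}}$.
Apply H\"older's inequality in time, with $1/r_0'=1/r_0+\nu$.
\end{proof}

\subsection{Moment estimates}
We need the stochastic Strichartz estimate of Brze\'zniak and Millet \cite{BM}
with a constant of order $\sqrt q$. Such constants are known for stochastic
integrals in $2$-smooth Banach spaces \cite{Se}, but a direct proof is short.
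It combines an argument of Zakai \cite{Za} with the decomposition into step
functions familiar from the $U^p$ and $V^p$ spaces of Koch and Tataru
\cite{KT}.

\begin{lmm}\label{lmom}
Let $p\in\cP$, $p>2$. There is a constant $C$ such that, for all $T>0$, all
$q\ge r(p)$ and all bounded progressively measurable $\HS$-valued $\xi$,
\[
\|\Gamma\xi\|_{L^q(\Omega;X^{(T,p)})}\le C\sqrt q\,
\Big(\int_0^T\|\xi(s)\|_{L^q(\Omega;\HS)}^2\,ds\Big)^{1/2}.
\]
\end{lmm}

\begin{proof}
Write $r=r(p)$, $\kappa(s)=\|\xi(s)\|_{L^q(\Omega;\HS)}^2$ and
$L=\int_0^T\kappa$. We may assume $L>0$. The martingale
$M(t)=U(-t)\Gamma\xi(t)$ is continuous in $H^1$ and has moments of all orders.
For fixed $s$, let $\mu(t)=\E\|M(t)-M(s)\|_{H^1}^q$, $t\ge s$. It\^o's formula
and H\"older's inequality give $\mu'\le\frac12q(q-1)\mu^{1-2/q}\kappa$. Hence
$((\mu+\eta)^{2/q})'\le q\kappa$ for every $\eta>0$, and so
\begin{equation}\label{incr}
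\|M(t)-M(s)\|_{L^q(\Omega;H^1)}^2\le q\int_s^t\kappa .
\end{equation}

The function $c(t)=\frac t{2T}+\frac1{2L}\int_0^t\kappa$ is a homeomorphism
from $[0,T]$ to $[0,1]$. Put $t_{k,l}=c^{-1}(l2^{-k})$ and
$D_{k,l}=M(t_{k,l})-M(t_{k,l-1})$ for $1\le l\le2^k$. By \eqref{incr},
$\|D_{k,l}\|_{L^q(\Omega;H^1)}\le(2qL2^{-k})^{1/2}$. Let $M_k$ be equal to
$M(t_{k,l})$ on $[t_{k,l},t_{k,l+1})$. Then $M_0=0$ and $M_k\to M$ uniformly
on $[0,T)$. On $[t_{k,l},t_{k,l+1})$ the difference $M_k-M_{k-1}$ equals
$D_{k,l}$ for odd $l$ and $0$ for even $l$. Applying \eqref{str} on each of
these intervals gives
\[
\|U(\cdot)(M_k-M_{k-1})\|_{L^\infty(0,T;H^1)\cap L^r(0,T;W^{1,p})}
\le C\Big(\sum_{l=1}^{2^k}\|D_{k,l}\|_{H^1}^r\Big)^{1/r}.
\]
By the triangle inequality in $L^{q/r}(\Omega)$, the right side has
$L^q(\Omega)$ norm at most $C2^{k/r}(qL2^{-k})^{1/2}$. Since $r>2$, these
bounds can be summed over $k\ge1$.
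\end{proof}

\section{Proof of the uniform large deviation principle}\label{s4}

\subsection{Almost continuity of the It\^o map}

\begin{prpstn}\label{pkey}
Let $u_0\in H^1$, $h\in\cH$, $R>0$, and let $V$ be a Borel neighborhood of
$S(u_0,h)$ in $\Einf$. There are $\delta>0$ and an open set $O\subset\cW$
containing $\bar h$ such that
\[
\P\big(u^{\eps,\tu}\notin V,\ \sqrt\eps\beta\in O\big)\le e^{-R/\eps}
\qquad\text{whenever }\eps\le\delta,\ \|\tu-u_0\|_{H^1}\le\delta .
\]
\end{prpstn}

\begin{proof}
Write $w=S(u_0,h)$, $u=u^{\eps,\tu}$, $v=u-w$ and $q=1/\eps$. The norms
increase with $p$, so there are $T<\cT(w)$, $\rho\in(0,1]$ and $p\in\cP$ with
$p\ge p_0$ such that $u\in V$ as soon as $\cT(u)>T$ and
$\|v\|_{X^{(T,p)}}\le\rho$. Let $\|\cdot\|_t$ be the norm of $X^{(t,p)}$; by
Proposition \ref{pwp} it is finite for $u$ and $w$ before their blow-up times.
The number $\delta<\min(\rho,1/r(p))$ will be chosen last, and we assume
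$\eps\le\delta$ and $\|\tu-u_0\|_{H^1}\le\delta$. Constants may depend on $w$,
$h$ and $T$, but not on $\delta$, $\eps$ or $\tu$.

\smallskip
\noindent{\bf Step 1: Choice of $O$.}
By \eqref{noise}, the function $s\mapsto U(-s)(w(s)\Phi)$ is bounded from
$[0,T]$ to $\HS$. We approximate it in $L^2(0,T;\HS)$ by a step function of
finite rank. Thus there are intervals $(s_k,s_k']\subset[0,T]$, indices $j_k$
and functions $\psi_k\in H^1$, $1\le k\le n$, such that
\[
\zeta(s)=w(s)\Phi-\sum_{k=1}^n\one_{(s_k,s_k']}(s)\,(\,\cdot\,,e_{j_k})_H\,U(s)\psi_k
\quad\text{satisfies}\quad\|\zeta\|_{L^2(0,T;\HS)}\le\delta .
\]
With $Y_k=\sqrt\eps\beta_{j_k}-\bar h_{j_k}$, we have for $t\le T$
\begin{multline}\label{gauss}
\sqrt\eps\,\Gamma(w\Phi)(t)-\Lambda(w\,\Phi h)(t)
=\sqrt\eps\,\Gamma\zeta(t)-\Lambda(\zeta h)(t)\\
+\sum_{k=1}^n\big(Y_k(t\wedge s_k')-Y_k(t\wedge s_k)\big)U(t)\psi_k .
\end{multline}
Choose $\gamma>0$ with $\gamma\sum_k\|\psi_k\|_{H^1}\le\delta$, and set
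\[
O=\Big\{f\in\cW:\ \max_{k\le n}\ \sup_{t\le T}|f_{j_k}(t)-\bar h_{j_k}(t)|<\gamma\Big\}.
\]

\smallskip
\noindent{\bf Step 2: Localization.}
Define the stopping time
\[
\tau=T\wedge\inf\Big\{t:\ \|v\|_t\ge\rho\ \text{ or }\ \max_{k\le n}|Y_k(t)|\ge\gamma\Big\}.
\]
The function $t\mapsto\|v\|_t$ is continuous and starts below $\rho$. If
$\cT(u)\le T$, it tends to infinity at $\cT(u)$. Hence $\tau<\cT(u)$,
$\|v\|_\tau\le\rho$ and $\|u\|_\tau\le\|w\|_T+1$. If $\sqrt\eps\beta\in O$ and
$\|v\|_\tau<\rho$, then $\tau=T$ and so $u\in V$. Therefore
\begin{equation}\label{incl}
\{u\notin V,\ \sqrt\eps\beta\in O\}\subset\{\|v\|_\tau\ge\rho\}.
\end{equation}
Subtracting \eqref{skel} from \eqref{mild} gives, on $[0,\tau]$,
\begin{equation}\label{diff}
v=g-i\lambda\Lambda\big(\cN(u)-\cN(w)\big)-i\sqrt\eps\,\Gamma(\one_{[0,\tau]}v\Phi),
\end{equation}
where
\[
g=U(\cdot)(\tu-u_0)-\tfrac\eps2\Lambda(F_\Phi u)
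-i\big(\sqrt\eps\,\Gamma(w\Phi)-\Lambda(w\,\Phi h)\big).
\]
Insert \eqref{gauss} into $g$. By \eqref{str} and \eqref{noise}, the terms
$U(\cdot)(\tu-u_0)$, $\frac\eps2\Lambda(F_\Phi u)$, $\Lambda(\zeta h)$ and the
sum over $k$ have norm $\|\cdot\|_\tau$ at most $C\delta$. For the last two we
use $\|\zeta h\|_{L^1(0,T;H^1)}\le\delta\|h\|_\cH$ and $|Y_k|\le\gamma$ on
$[0,\tau]$. The remaining term $\sqrt\eps\,\Gamma\zeta$ has norm at most
$C\sqrt{\eps q}\,\delta=C\delta$ in $L^q(\Omega;X^{(T,p)})$, by Lemma
\ref{lmom}. Thus
\[
(\E\|g\|_\tau^q)^{1/q}\le C\delta .
\]

\smallskip
\noindent{\bf Step 3: Gronwall's argument in $L^{1/\eps}(\Omega)$.}
The function $\varphi(t)=(\E\|v\|_{t\wedge\tau}^q)^{1/q}$ is nondecreasing and
bounded by $\rho$, and $\varphi(0)\le\delta$. Let $0\le s<t\le T$. By
\eqref{str} and Lemma \ref{lnl}, applied on $[0,s\wedge\tau]$ and on
$[s\wedge\tau,t\wedge\tau]$,
\[
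\|\Lambda(\cN(u)-\cN(w))\|_{t\wedge\tau}\le
C\|v\|_{s\wedge\tau}+C(t-s)^\nu\|v\|_{t\wedge\tau}.
\]
By Lemma \ref{lmom}, \eqref{noise} and $\eps q=1$,
\[
\|\sqrt\eps\,\Gamma(\one_{[0,\tau]}v\Phi)\|_{L^q(\Omega;X^{(t,p)})}
\le C\Big(\int_0^t\varphi^2\Big)^{1/2}\le C\varphi(s)+C(t-s)^{1/2}\varphi(t).
\]
So \eqref{diff} yields
\[
\varphi(t)\le C\delta+C\varphi(s)+C\big((t-s)^\nu+(t-s)^{1/2}\big)\varphi(t).
\]
Divide $[0,T]$ into intervals $[s,t]$ so short that the last coefficient is at
most $\frac12$. On each of them $\varphi(t)\le2C\delta+2C\varphi(s)$, and their
number does not depend on $\delta$, $\eps$ or $\tu$. Hence
$\varphi(T)\le C_*\delta$, with $C_*$ independent of these three quantities.
By \eqref{incl} and Markov's inequality,
\[
\P(u\notin V,\ \sqrt\eps\beta\in O)\le(C_*\delta/\rho)^{1/\eps}.
\]
It suffices to take $\delta\le\rho e^{-R}/C_*$.
\end{proof}

\subsection{End of the proof}
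The passage from such an estimate to the large deviation bounds is Azencott's
\cite{Az}. Fix $u_0\in H^1$. Below, $\liminf^*$ and $\limsup^*$ are taken as
$\eps\to0$ and $\tu\to u_0$ jointly, the value $\tu=u_0$ being allowed.

\smallskip
\noindent{\bf The lower bound.}
Let $h\in\cH$, and let $G\subset\Einf$ and $O'\subset\cW$ be open sets
containing $S(u_0,h)$ and $\bar h$ respectively. Take $O$ from Proposition
\ref{pkey} with $V=G$ and $R>\frac12\|h\|_\cH^2$. For $(\eps,\tu)$ near
$(0,u_0)$,
\[
\P(u^{\eps,\tu}\in G,\ \sqrt\eps\beta\in O')\ge
\P(\sqrt\eps\beta\in O\cap O')-e^{-R/\eps}.
\]
Proposition \ref{schilder} then gives
\begin{equation}\label{joint}
{\liminf}^*\,\eps\log\P(u^{\eps,\tu}\in G,\ \sqrt\eps\beta\in O')
\ge-\tfrac12\|h\|_\cH^2 .
\end{equation}
Taking $G={\rm Int}(A)$ and $O'=\cW$, and optimizing over $h$, we obtain
\begin{equation}\label{low}
{\liminf}^*\,\eps\log\P(u^{\eps,\tu}\in A)\ge-\inf_{{\rm Int}(A)}I^{u_0}.
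\end{equation}

\smallskip
\noindent{\bf The upper bound.}
Let $0<a<\inf_{\overline A}I^{u_0}$. For each $h\in B_a$, the complement of
$\overline A$ is a neighborhood of $S(u_0,h)$, and Proposition \ref{pkey} with
$R=a$ provides an open set $O_h\ni\bar h$. Finitely many of these sets, say
$n$, cover the compact set $\{I^\beta\le a\}$. Let $O$ be their union. For
$(\eps,\tu)$ near $(0,u_0)$,
\[
\P(u^{\eps,\tu}\in A)\le ne^{-a/\eps}+\P(\sqrt\eps\beta\notin O).
\]
Since $I^\beta>a$ outside $O$, Proposition \ref{schilder} bounds
$\limsup^*\eps\log\P(u^{\eps,\tu}\in A)$ by $-a$. Therefore
\begin{equation}\label{up}
{\limsup}^*\,\eps\log\P(u^{\eps,\tu}\in A)\le-\inf_{\overline A}I^{u_0},
\end{equation}
which is also trivially true when the infimum is $0$.

\smallskip
\noindent{\bf Uniformity on compact sets.}
If one of the inequalities of Theorem \ref{main} failed, it would fail by a
fixed margin along some $\eps_n\to0$ and some initial data $u_0^n\in K$. A
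subsequence of $(u_0^n)$ converges to a point $u_0\in K$. This contradicts
\eqref{low} or \eqref{up} at that point.

\smallskip
\noindent{\bf The rate function is good.}
We first show that $S(u_0,\cdot)$ is continuous on $B_a$. Let $h\in B_a$, let
$V$ be a closed neighborhood of $S(u_0,h)$, and take $O$ from Proposition
\ref{pkey} with $R=a+1$. Suppose that some $k\in B_a$ has $\bar k\in O$ and
$S(u_0,k)\notin V$. Then \eqref{joint}, applied to $k$, $G=V^c$ and $O'=O$,
gives
\[
\liminf_{\eps\to0}\eps\log\P(u^{\eps,u_0}\notin V,\ \sqrt\eps\beta\in O)\ge-a,
\]
which contradicts the choice of $O$. So $S(u_0,k)\in V$ for all $k\in B_a$
with $\bar k\in O$. As the closed neighborhoods form a basis, continuity
follows. The sets $S(u_0,B_a)$ are therefore compact, and closed because
$\Einf$ is Hausdorff. Hence
$\{I^{u_0}\le a\}=\bigcap_{a'>a}S(u_0,B_{a'})$ is closed and compact. This
completes the proof of Theorem \ref{main}.\qed

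\section{Application to the blow-up time}\label{s5}

The bound of \cite[Section 5.1]{G} on early blow-up can be read directly from
Proposition \ref{pkey}.

\begin{prpstn}
Let $K\subset H^1$ be compact, and let $T<\cT(S(u_0,0))$ for all $u_0\in K$.
Then
\[
\limsup_{\eps\to0}\eps\log\sup_{u_0\in K}\P\big(\cT(u^{\eps,u_0})\le T\big)<0 .
\]
\end{prpstn}

\begin{proof}
For $u_0\in K$, apply Proposition \ref{pkey} with $h=0$, $R=1$ and
$V=\{\cT>T\}$. For $(\eps,\tu)$ near $(0,u_0)$ we get
$\P(\cT(u^{\eps,\tu})\le T)\le e^{-1/\eps}+\P(\sqrt\eps\beta\notin O)$. The
good rate function $I^\beta$ vanishes only at $0\in O$, so
$\inf_{O^c}I^\beta>0$. Conclude by Proposition \ref{schilder} and a finite
covering of $K$.
\end{proof}

\appendix
\section{Proof of Proposition \ref{pwp}}

The arguments are standard ones from the Cauchy theory, see \cite{Caz,Ka}. The
Strichartz regularity of the stochastic solution is also contained in
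\cite{SvW}. Only Section \ref{s3} is used.

\smallskip
\noindent{\bf The skeleton.}
By \eqref{noise},
$\|w\,\Phi h\|_{L^1(0,\theta;H^1)}\le C\theta^{1/2}\|h\|_\cH\|w\|_{X^{(\theta,p_0)}}$.
With \eqref{str} and Lemma \ref{lnl}, this makes the right side of
\eqref{skel} a contraction on a ball of $X^{(\theta,p_0)}$, where $\theta>0$
depends only on bounds for $\|u_0\|_{H^1}$ and $\|h\|_\cH$. Iteration gives a
unique maximal solution. In view of the dependence of $\theta$, its $H^1$ norm
tends to infinity if its lifetime is finite. By \eqref{str} it lies in every
$X^{(T,p)}$ before that time.

\smallskip
\noindent{\bf The stochastic solution.}
Write $u=u^{\eps,u_0}$ and fix positive integers $m$ and $T$. Let
$\xi(s)=u(s)\Phi$ if $s<\tau^*$ and $\|u(s)\|_{H^1}\le m$, and $\xi(s)=0$
otherwise. Put $M(t)=U(-t)\Gamma\xi(t)$. By Lemma \ref{lmom}, almost surely
$\Gamma\xi\in X^{(T,p)}$ for all $p\in\cP$. Consider the intervals
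$J=[t_0,t_1]\subset[0,T]\cap[0,\tau^*)$ on which $\|u\|_{H^1}\le m$. A
continuous local martingale is constant on every interval where its bracket is
constant \cite[Proposition IV.1.13]{RY}. So, almost surely, on all such $J$,
\begin{gather*}
u(t)=z(t)-i\lambda\int_{t_0}^tU(t-s)\cN(u(s))\,ds,\qquad\text{where}\\
z(t)=U(t-t_0)u(t_0)-\frac\eps2\int_{t_0}^tU(t-s)F_\Phi u(s)\,ds
-i\sqrt\eps\,U(t)\big(M(t)-M(t_0)\big).
\end{gather*}
We have $\|z\|_{X^{(J,p)}}\le C_\omega$, where $C_\omega$ denotes finite random
constants that do not depend on $J$.

For $y\in\R^d$ let $D_yu=u(\cdot+y)-u$. Since
$|D_y\cN(u)|\le C(|u|+|u(\cdot+y)|)^{2\sigma}|D_yu|$, the Strichartz estimates
without derivatives give
\[
\|D_yu\|_{L^{r_0}(J;L^{p_0})}\le C_\omega|y|
+Cm^{2\sigma}|J|^\nu\|D_yu\|_{L^{r_0}(J;L^{p_0})}.
\]
The left side is finite because $H^1\subset L^{p_0}$. If $|J|$ is below a
threshold depending on $m$, the last term can be absorbed, and letting $y\to0$
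gives $\|u\|_{X^{(J,p_0)}}\le C_\omega$. Then
$\|u-z\|_{X^{(J,p)}}\le C_\omega|J|^\nu$ for each $p\in\cP$, by Lemma \ref{lnl}
and \eqref{str}. As $m$ and $T$ are arbitrary, $u\in X^{(t,p)}$ for all
$t<\tau^*$. Moreover, for these short intervals,
\[
\big|\,\|u(t_1)\|_{H^1}-\|u(t_0)\|_{H^1}\big|\le
C_\omega|J|^\nu+\sqrt\eps\,\|M(t_1)-M(t_0)\|_{H^1}.
\]
Since $M$ is uniformly continuous on $[0,T]$, the norm $\|u\|_{H^1}$ can rise
from $m-1$ to $m$ only finitely many times before $\tau^*\wedge T$. When
$\tau^*$ is finite this norm is unbounded, so it tends to infinity. Thus
$u\in\Einf$ almost surely, with $\cT(u)=\tau^*$.

Finally, $\Einf$ has a countable base made of the sets
$\{w:\cT(w)>T,\ \|w-f\|_{X^{(T,p)}}<\rho\}$, with $T$ and $\rho$ rational, $p$
in a countable cofinal subset of $\cA$, and $f$ in a countable dense subset of
$X^{(T,p)}$. Their preimages under $u$ are events, so $u$ is measurable.\qed

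\end{document}
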